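\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bg}{\mathbf g}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Stable displaceability in toric orbifolds]{Stable displaceability\\ of Lagrangian fibers of toric orbifolds}
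\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a lattice condition under which a Lagrangian moment fiber of a compact symplectic toric orbifold becomes displaceable after multiplication by the zero section of some $T^*T^k$. In real dimension at most six the condition is also necessary. In a toric manifold of any dimension it holds for an open dense set of fibers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Quantum cohomology and Floer theory detect moment fibers of a toric orbifold which cannot be displaced. This paper concerns the converse problem of displacing the other fibers. We call a Lagrangian $L\subset\X$ \emph{stably displaceable} if, for some $k$, a compactly supported Hamiltonian isotopy of $\X\times T^*T^k$ moves $L\times T^k$ off itself.

The idea is as follows. The extra factor allows one to add to the action functional any function of finitely many averages $\int_0^1H_t(x(t))\,dt$. By convex duality, some such function removes all critical points, provided Floer's equation has a perturbation whose long solutions all have positive area. This perturbation need not be local or a gradient. We obtain it by reversing the flow along one family of holomorphic discs, as in the cancellation lemma of Morse theory.

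To state the results, let $\X$ be the toric orbifold of a labeled polytope
$$\Delta=\{p\in\bM_\R\mid \ell_i(p):=\ip{p,b_i}+\lambda_i\ge0,\ i=1,\dots,N\}.$$
Here $\bM,\bN$ are dual lattices of rank $n$, and $b_i\in\bN$ is the primitive inward normal of the $i$-th facet times its label. Fix an interior point $u$, with moment fiber $L_u$. Each $v\in\bN$ generates a circle action. Its Hamiltonian, normalized to have minimum zero, takes on $L_u$ the value
$$\psi(v):=\max_{p\in\Delta}\ip{u-p,v}.$$
In particular $\psi(b_i)=\ell_i(u)$. Up to signs and a linear term, $\psi$ is the function which governs the relations among Seidel elements in \cite{TW}.

\begin{defn}
The $i$-th facet is \emph{free at $u$} if there is $m\in\bM$ such that $\ip{m,b_i}=1$, and $\ip{m,v}=0$ for all $v\in\bN\setminus\{b_i\}$ with $\psi(v)\le\psi(b_i)$.
\end{defn}

\begin{thm}[See Theorem \ref{thm:flex}]\label{thm:A}
If some facet is free at $u$, then $L_u$ is stably displaceable.
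\end{thm}

There is no restriction on the dimension, the singularities or the first Chern class. In low dimensions the condition is sharp.

\begin{thm}[See Section \ref{sec:main}]\label{thm:B}
Let $\dim_\R\X\le6$. Then $L_u$ is stably displaceable if and only if some facet is free at $u$.
\end{thm}

\begin{cor}[See Section \ref{sec:manifold}]\label{cor:C}
Let $\X$ be a compact toric manifold of any dimension.
\begin{enumerate}
\item If $\min_i\ell_i(u)$ is attained only once, then $L_u$ is stably displaceable. So the fibers which are not stably displaceable lie over finitely many hyperplanes.
\item Suppose that every linearly independent set of normals $b_i$ extends to a basis of $\bN$. Then $L_u$ is stably displaceable if and only if some facet is free at $u$.
\end{enumerate}
\end{cor}

Non-displaceable fibers were found in \cite{EP,FOOO,Wo}, and in \cite{WW,CP} for orbifolds, where they can fill open sets. Whether the fibers with vanishing invariants are displaceable is asked in \cite{FOOO,ABM,KL}. Fibers have been displaced by probes \cite{Mc}, by extended probes \cite{ABM}, and in dimension four by almost toric methods \cite{Sc}. They have been stably displaced by contractible Hamiltonian loops \cite{EP}. Open sets of undecided fibers are exhibited in \cite{ABM}, both in smooth surfaces and in $\C P(1,3,5)$. The theorems above settle the stable question in all of those compact examples. They do not settle the unstabilized question, or the customary version with $k=1$, since our proof gives no bound on $k$. We do not claim Theorem \ref{thm:B} in dimension eight or more.

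The main contribution is Theorem \ref{thm:A}. Its proof borrows the duality between Lyapunov functions and invariant measures \cite{Su,TGD}, the scheme of the cancellation theorem in \cite{Mi}, and the use of stabilization in \cite{EG}. Nonlocal action functionals appear in \cite{AFS}. The obstruction used in Theorem \ref{thm:B} has the form familiar from \cite{FOOO,WW,CP}. We need it with $p$-adic coefficients (compare \cite{AK}), so we include a proof, adapting Givental's generating functions \cite{Gi1,Gi2} as developed in \cite{BZ,GKPS,Al}.

Section \ref{sec:prelim} collects facts about toric orbifolds. Section \ref{sec:crit} gives a general criterion for stable disjunction, which is applied to toric fibers in Section \ref{sec:flex}. Section \ref{sec:rigid} constructs the obstruction. Section \ref{sec:class} contains the classification and examples. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=-dH$.

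\section{Preliminaries on Toric Orbifolds}\label{sec:prelim}

\subsection{Polytopes and Twisted Sectors}
By \cite{LT}, $\X=Z/G$. Here $G$ is the kernel of the map $T^N\to\bN_\R/\bN$ given by the $b_i$, and $Z\subset\C^N$ is the set where $(\pi|z_i|^2)_i=(\ell_i(p))_i$ for some $p\in\Delta$. Smooth functions on $\X$ are invariant smooth functions on $Z$.

The function $\psi$ is convex, positive away from $0$, and linear on each cone of the normal fan. The set $\{\psi\le c\}$ is the polytope with vertices $cb_i/\ell_i(u)$. Let $\mathrm{Box}$ be the set of lattice vectors $\sum r_ib_i$ with $0\le r_i<1$ and all the $b_i$ in one cone. Put
$$\cV:=\{b_1,\dots,b_N\}\cup(\mathrm{Box}\setminus0),\qquad S_i:=\{v\in\bN\setminus\{b_i\}\mid\psi(v)\le\psi(b_i)\},$$
and let $\bN_i$ be the subgroup generated by $S_i$. Every lattice vector is a sum of elements of $\cV$ lying in one cone, and $\psi$ is additive on this sum. Hence $\cV$ generates $\bN$, and $S_i\cap\cV$ generates $\bN_i$.

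\subsection{K\"ahler Structures and Areas}
On the open orbit write the characters as $\mathsf z^m=\exp2\pi\ip{m,\xi+i\theta}$. Then $\omega=dp\wedge d\theta$, where $p=\nabla\varphi(\xi)$ for a strictly convex potential $\varphi$.

\begin{lem}\label{lem:flat}
Given a ball in $\bN_\R$, we may assume that $p=u+\epsilon\xi$ on it, for some $\epsilon>0$.
\end{lem}
\begin{proof}
Take a strictly convex function $g$ of linear growth which equals $|\xi|^2/2$ on the ball. Since $u$ is interior, $\varphi-\ip{u,\xi}$ grows linearly. For $\epsilon$ small and $A$ large, the regularized maximum of $\varphi$ and $\ip{u,\xi}+\epsilon g+A$ equals the second function on the ball and $\varphi$ near infinity. It defines an invariant K\"ahler form. Moser's argument identifies this form with $\omega$, preserving moment maps.
\end{proof}

Let $U$ be a holomorphic map from a closed rectangle to the coarse space of $\X$, smooth up to the boundary, which it sends to the open orbit. At each of the finitely many points $q$ where $U$ meets the toric boundary, there is a \emph{contact vector} $v_q\in\bN\setminus0$ such that $\mathsf z^m\circ U$ has order $\ip{m,v_q}$ for every $m$. The moment image of $U(q)$ minimizes $\ip{\cdot,v_q}$ on $\Delta$. Stokes' formula outside small discs around these points gives
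\begin{equation}\label{eq:area}
\int U^*\omega=\oint U^*\ip{p-u,d\theta}+\sum_q\psi(v_q).
\end{equation}

\subsection{Weakly Holomorphic Maps}
Embed the coarse space in a projective space, and measure distances there. The embedding is a smooth map on $\X$, so the Fubini--Study form is bounded by a multiple of $\omega$. A map from a rectangle to $\X$ is \emph{weakly holomorphic} if, as a map to projective space, it is of class $W^{1,2}$ and solves the Cauchy--Riemann equation almost everywhere.

\begin{lem}\label{lem:weak}
\begin{enumerate}
\item A weakly holomorphic map $U$ is holomorphic in the interior.
\item For each $\rho>0$ there is $\hbar>0$ with the following property. Suppose the boundary trace of $U$ lies almost everywhere in a closed set $S$, and $U$ takes a value at distance $\ge\rho$ from $S$. Then the part of $U$ at distance $\ge\rho/2$ from $S$ has area $\ge\hbar$.
\end{enumerate}
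\end{lem}
\begin{proof}
(1) For a Killing field $X_H$ of projective space, the form $\ip{X_H,dU}=\pm*d(H\circ U)$ is coclosed. These fields span each tangent space, so $U$ is weakly harmonic. Weakly harmonic maps from a surface to a closed manifold are smooth \cite{He}.

(2) A $1$-form $\beta$ supported off $S$ is a sum of forms $F\,dF'$ with $F|_S=0$. Then $F\circ U\in W^{1,2}_0$, so $\int U^*d\beta=0$. Thus $U$ defines a closed positive current off $S$. Its Lelong number at the given value is at least one, and Lelong's monotonicity inequality applies.
\end{proof}

\section{A Criterion for Stable Disjunction}\label{sec:crit}

Let $L_0,L_1$ be closed Lagrangians in the smooth locus of $\X$. Let $\cP$ be the set of paths $x:[0,1]\to\X$ from $L_0$ to $L_1$ which are projections of $H^1$ paths in $Z$ orthogonal to the orbits. The velocity $\dot x$ is defined almost everywhere up to isotropy, so $|\dot x|$ and $dH(J\dot x)$ make sense. The sets $\cP_R:=\{\|\dot x\|_{L^2}\le R\}$ are compact in the uniform topology.

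Let $V_t$ be a smooth time-dependent vector field compactly supported in the smooth locus. Let $\chi:\cP\to[0,1]$ be continuous on each $\cP_R$. Put
$$W(x):=-J\dot x+\chi(x)V_t(x),\qquad a(x):=\int_0^1\omega(W(x),\dot x)\,dt .$$
For a smooth function $H$ on $[0,1]\times\X$ put
$$q_H(x):=\int_0^1H_t(x(t))\,dt,\qquad c_H(x):=\int_0^1dH_t(W(x))\,dt.$$
The functions $c_H$ and $a-\|\dot x\|^2$ are continuous on each $\cP_R$, and are $O(1+\|\dot x\|)$.

\begin{defn}
A \emph{trajectory} of length $S$ is a measurable family $x_s\in\cP$, defined for almost all $s\in[0,S]$, such that $\int\|\dot x_s\|^2ds<\infty$ and $\frac d{ds}q_H(x_s)=c_H(x_s)$ as distributions for all $H$. Its \emph{area} is $\int_0^Sa(x_s)\,ds$.
\end{defn}

Thus $U(s,t):=x_s(t)$ is a $W^{1,2}$ solution of $\partial_sU+J\partial_tU=\chi(x_s)V_t$, when tested against smooth functions on $\X$. The trace $x_s$ is defined for every $s$, and is continuous in $s$ for the $L^2$ distance.

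\begin{thm}\label{thm:crit}
Suppose that, for some $S$, every trajectory of length $S$ has positive area. Then for some $k$ a compactly supported Hamiltonian isotopy of $\X\times T^*T^k$ moves $L_0\times T^k$ off $L_1\times T^k$.
\end{thm}
\begin{proof}
Fix a $C^1$-dense sequence $H^1,H^2,\dots$, and write $q_j,c_j$ for $q_{H^j},c_{H^j}$. The map $q=(q_j):\cP\to\R^\infty$ is injective, and each $q_j$ is bounded. For a smooth function $F$ of finitely many coordinates put $WF:=\sum_j\partial_jF(q)\,c_j$.

\emph{Step 1: there is a polynomial $F$ with $a-WF>0$ on $\cP$.}
Suppose not, and list the monomials as $F_1,F_2,\dots$. For each $r$, the closed convex hull of the points
$$\big(WF_1(x),\dots,WF_r(x),\,a(x)+\tau\big),\qquad x\in\cP,\ \tau\ge0,$$
contains the origin. Indeed, separation would otherwise give $\kappa a-WF\ge1$ with $\kappa\ge0$. Since $a$ is bounded below, we could then increase $\kappa$ slightly and divide by it.

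So there are finitely supported probability measures $\mu_r$ on $\cP$ with $\int a\,d\mu_r\le1/r$ and $|\int WF_j\,d\mu_r|\le1/r$ for $j\le r$. The integrals $\int\|\dot x\|^2d\mu_r$ are bounded. Hence a subsequence converges to a probability measure $\mu$ on $\cP$ with $\int\|\dot x\|^2d\mu\le\liminf\int\|\dot x\|^2d\mu_r$. The integral of a function which is $O(1+\|\dot x\|)$ and continuous on each $\cP_R$ passes to the limit, because the complement of $\cP_R$ contributes $O(1/R)$. Therefore
$$\int a\,d\mu\le0,\qquad\int WF\,d\mu=0\quad\text{for all }F.$$

We use the superposition principle \cite[Theorem 7.1]{AT}. In the stationary case it says the following. Let $(c_j)$ be a Borel vector field on $\R^\infty$, with components integrable for a probability measure, and suppose that $\sum\partial_jF\,c_j$ has integral zero for all smooth cylindrical test functions $F$. Then there is a random integral curve on $[0,S]$, absolutely continuous in each coordinate, whose law at every time is that measure.

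Apply this to $q_*\mu$. By Fubini's theorem, almost every such curve is a trajectory, and the expected area is $S\int a\,d\mu\le0$. This contradicts the hypothesis.

\emph{Step 2: disjunction in $\X\times\R^{2k}$.}
Let $F$ depend on $q_1,\dots,q_k$, and cut it off outside their range. Write $H=(H^1,\dots,H^k)$. No $x\in\cP$ solves
\begin{equation}\label{eq:mean}
\dot x=X_{\lambda\cdot H_t}(x),\qquad\lambda=\nabla F(q(x)),
\end{equation}
since a solution would have $a(x)=WF(x)$.

In $(\R^{2k},d\lambda\wedge d\varrho)$ consider the Lagrangians
$$P_0=\{\varrho=0\},\qquad P_1=\{\lambda=0\},\qquad P_1'=\{\lambda=\nabla F(\varrho)\}.$$
Let $\beta(\lambda)$ be a compactly supported cutoff equal to $1$ near the range of $\nabla F$. The flow of $\beta(\lambda)\,\lambda\cdot H_t$ fixes $\lambda$, and near that range it satisfies $\dot\varrho=H_t(x(t))$. It therefore moves $L_0\times P_0$ off $L_1\times P_1'$: an intersection point would give a solution of \eqref{eq:mean}. We may cut this Hamiltonian off for large $|\varrho|$. Moreover $P_1'$ is the image of $P_1$ under a compactly supported Hamiltonian isotopy. So a compactly supported Hamiltonian isotopy moves $L_0\times P_0$ off $L_1\times P_1$.

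\emph{Step 3: passing to a torus.}
On a circle of length $4R$ take a triangle wave of mean zero and slopes $\pm1$, smoothed at its peaks. The product of $k$ copies of its graph is Hamiltonian isotopic to the zero section of $T^*T^k$, and meets it in $2^k$ points. Around each of them, a linear symplectic chart identifies the two Lagrangians with $P_0$ and $P_1$. For $R$ large, these charts contain disjoint balls of any prescribed size. Perform the isotopy of Step 2 in each ball.
\end{proof}

\section{Displacing Toric Fibers}\label{sec:flex}

In this section the first facet is free at $u$, with functional $m$. Put $h:=\psi(b_1)$. Since $\psi$ is proper, there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
\psi(v)\ge\delta\ \text{ for }v\in\bN\setminus0,\qquad\psi(v)\ge h+\delta\ \text{ if }v\ne b_1\text{ and }\ip{m,v}\neq0 .
\end{equation}

\subsection{The Lens and the Perturbation}
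Complete $m$ to a basis of $\bM$ by vectors annihilating $b_1$. Let $z$ and $y=(y_2,\dots,y_n)$ be the corresponding characters. They identify the union $Y$ of the open orbit and the orbit of the first facet with $\C\times(\C^\times)^{n-1}$. The set $Y$ lies in the smooth locus, since $b_1$ is primitive. Put $T:=\{|y_2|=\dots=|y_n|=1\}$.

Let $\alpha:=1/2$ and $w:=e^{i\alpha/2}(c+z)/(c-z)$, where $c>0$. Consider the two circles
$$C_0:=\{w\in\R\cup\infty\},\qquad C_1:=\{w\in e^{i\alpha}\R\cup\infty\}=-C_0$$
in the $z$-plane. They bound closed discs $D_0,D_1$. The intersection of these discs is the lens $\Lambda=\{0\le\arg w\le\alpha\}$, which has corners $\pm c$ and contains $z=0$ in its interior.

Choose $c$ so that $\oint_{C_0}\log|z|\,d\arg z=0$, and put $L_j:=C_j\times T$. Apply Lemma \ref{lem:flat} with a large ball. Then $L_0$ and $L_1$ are graphs of exact $1$-forms over $L_u$. They are therefore Hamiltonian isotopic to $L_u$, and $\ip{p-u,d\theta}$ is exact on both.

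We use the $t$-dependent coordinate $\sigma$ defined by $w=e^{i\alpha t}\tan\sigma$, on the rectangle
$$\Pi:=\{-\pi/8\le\operatorname{Re}\sigma\le5\pi/8,\ \cosh(2\operatorname{Im}\sigma)\le2\}.$$
The point $z=\infty$ does not occur on $\Pi$. The lens lies in the interior of $\Pi$ for every $t$, since on it $0\le\operatorname{Re}\sigma\le\pi/2$ and $\cosh(2\operatorname{Im}\sigma)\le1/\cos\alpha$.

A path or strip \emph{lies in $\cN$} if it lies in $Y$, with $\sigma\in\Pi$ and all $\big|\log|y_a|\big|\le1$. The boundary conditions then say that $\sigma$ and $i\log y$ are real at $t=0,1$. Let $\Gamma$ be the set of paths
$$\gamma_{r,y}(t):=(w=re^{i\alpha t},\,y),\qquad r\in[0,\infty],\ y\in T.$$
These are the paths on which $(\sigma,y)$ is a constant in $[0,\pi/2]\times T$. They sweep out the \emph{standard strips} $(re^{\alpha(s+it)},y)$, which are holomorphic. The path $\gamma_{r,y}$ meets $z=0$ only if $r=1$.

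For a path $x$ in $\cN$ from $L_0$ to $L_1$, let $\dist(x)$ be its distance to $\Gamma$ in the $H^{3/4}$ norm of $(\sigma,y)$. For other paths put $\dist(x)=\infty$. For small $\eta$, the set $\cK_\eta:=\{\dist\le\eta\}$ of $H^{3/4}$ paths is compact in the uniform topology, and its members lie in the interior of $\cN$.

Let $\chi$ be a continuous function of $\dist$ with values in $[0,1]$, equal to $1$ on $[0,\eta/2]$ and to $0$ on $[\eta,\infty]$. It is continuous on each $\cP_R$, because $H^1$ embeds compactly in $H^{3/4}$. On $\cN$ put
$$V_t:=-\Big(1+\frac\alpha2\sin2\sigma\Big)\frac\partial{\partial\sigma},$$
and extend it with compact support in $Y$. On a trajectory in $\cN$, the function $y$ is holomorphic and
\begin{equation}\label{eq:sigma}
\partial_s\sigma+i\partial_t\sigma=(1-\chi)\frac\alpha2\sin2\sigma-\chi,\qquad\chi=\chi(x_s).
\end{equation}

\subsection{Trajectories Near the Lens}
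The set $Y$ retracts onto the isotropic torus $\{c\}\times T$. So $\omega$ has a primitive $\lambda$ on $Y$ which is exact on that torus. On the part of $L_j$ where $\sigma\in\Pi$ at time $t=j$, write $\lambda=dg_j$. For paths in $\cN$ put
$$B(x):=\int x^*\lambda+g_0(x(0))-g_1(x(1)).$$
This is continuous for the $H^{2/3}$ norm. Hence, on $\cK_\eta$, it is bounded and continuous for the $L^2$ distance. For a strip $U$ on $[s_1,s_2]$ with ends in $\cK_\eta$, define the \emph{excess}
$$e(U):=\area(U)-B(x_{s_2})+B(x_{s_1}).$$
It is additive under concatenation.

\begin{lem}\label{lem:inside}
\begin{enumerate}
\item A $W^{1,2}$ strip in $\cN$ with ends in $\cK_\eta$ has excess zero.
\item For each small $\eta$, the lengths of trajectories lying in $\cN$ are bounded.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $\sigma$ and $i\log y$ to functions of period $2$ in $t$ by Schwarz reflection.

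(1) Mollify in $t$. This preserves the boundary conditions and, by convexity, the property of lying in $\cN$. Apply Stokes' formula and pass to the limit.

(2) Let the length be $S$, and put $d(s):=\min(s,S-s)$. The holomorphic function $i\log y$ has bounded imaginary part. So for $d\ge1$ the path $y(s,\cdot)$ is $O(e^{-d})$-close in $C^1$ to a point of $T$.

Write $\sigma=\sum_k\sigma_k(s)e^{i\pi kt}=\sigma_0+\sigma^\perp$. Equation \eqref{eq:sigma} reads $\sigma_k'-\pi k\sigma_k=R_k$, where $R$ is its right side. Since $|\alpha\cos2\sigma|\le1$ on $\Pi$, we have $\|R^\perp\|_{L^2}\le\|\sigma^\perp\|_{L^2}$. Integrate the modes $k<0$ from the left and the modes $k>0$ from the right. This gives
$$\|\sigma^\perp(s)\|_{L^2}\le Ce^{-\pi d(s)}+\int_0^Se^{-\pi|s-s'|}\|\sigma^\perp(s')\|_{L^2}\,ds'.$$
As $2/(\pi-1)<1$, it follows that $\sup e^{d}\|\sigma^\perp\|_{L^2}$ is bounded independently of $S$. From $L^2$ to $H^{3/4}$, the same integral kernel has norm $O(|s-s'|^{-3/4}e^{-2|s-s'|})$. Hence $\|\sigma^\perp\|_{H^{3/4}}=O(e^{-d})$ for $d\ge1$. The real function $\sigma_0$ satisfies
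$$\sigma_0'=(1-\chi)\frac\alpha2\sin2\sigma_0-\chi+O(e^{-d}).$$

Let $d$ be large. If $\sigma_0$ is within a small multiple of $\eta$ of $[0,\pi/2]$, then $\chi=1$. Otherwise $\sin2\sigma_0$ is negative and bounded away from zero. In both cases $\sigma_0'\le-c(\eta)<0$. Since $\sigma_0$ is bounded, so is $S$.
\end{proof}

\subsection{Holomorphic Excursions}
By a \emph{holomorphic strip} we mean a weakly holomorphic map on $[s_1,s_2]\times[0,1]$ whose horizontal traces lie in $L_0$ and $L_1$.

Such a strip is smooth up to the open horizontal sides. If its ends lie in $\cK_\eta$, it is continuous on the closed rectangle. To see this, take a boundary point. The Courant--Lebesgue lemma gives a rectangle of small area around it whose inner sides have short images. By Lemma \ref{lem:weak}(2), this rectangle is mapped close to $L_j$, or close to the value of the end path. So $z$ and $y$ are holomorphic $W^{1,2}$ functions on it. They extend by reflection across the horizontal sides, and they have continuous traces on the ends.

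Fix a thin closed convex neighborhood $\Lambda'$ of $\Lambda$ on which $\sigma\in\Pi$ for all $t$. The complement of $C_0\cup C_1\cup\Lambda'$ in $\C$ has an unbounded component and two bounded ones, $G_0\subset D_0$ and $G_1\subset D_1$.

\begin{lem}\label{lem:leave}
There are $\eta_0,\hbar>0$ and a neighborhood $\Omega$ of $\Lambda\times T$ with the following property. A holomorphic strip $U$ with ends in $\cK_{\eta_0}$ which does not lie in $\cN$ has area at least $\hbar$ outside $\Omega$.
\end{lem}
\begin{proof}
If $U$ leaves a fixed small neighborhood of $(D_0\cup D_1)\times T$, use Lemma \ref{lem:weak}(2). Otherwise $z\circ U$ is a holomorphic function with boundary values in $C_0\cup C_1\cup\Lambda'$. It covers $G_j$ a constant number $a_j\ge0$ of times, and misses the unbounded component. If $a_0=a_1=0$, the open mapping theorem puts its image in $\Lambda'$, so $U$ lies in $\cN$. Hence $z\circ U$ covers some $G_j$, which gives the bound.
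\end{proof}

The next result is the only place where freeness is used beyond the choice of coordinates.

\begin{prop}\label{prop:excess}
There are $\eta,c_0>0$ such that every holomorphic strip with ends in $\cK_\eta$ either lies in $\cN$ or has excess at least $c_0$.
\end{prop}
\begin{proof}
We consider sequences of holomorphic strips $U_k$ of bounded area, and pass to subsequences freely.

\emph{Step 1: bounded lengths.}
Suppose that the lengths tend to $S<\infty$, and that the left ends tend to $\gamma_{r,y}$ in $H^{3/4}$. If $S>0$, a weak $W^{1,2}$ limit is weakly holomorphic with left trace $\gamma_{r,y}$. Extend it to the left by the standard strip. The result is holomorphic by Lemma \ref{lem:weak}(1), so it is standard by the identity theorem. The right ends therefore tend to $\gamma_{re^{\alpha S},y}$ in $L^2$. This also holds if $S=0$. The same argument applies with left and right exchanged.

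Suppose that both ends converge in $H^{3/4}$. The standard limit lies in $\Lambda\times T$ and has excess zero. Lower semicontinuity of the energy inside $\Omega$ gives $\liminf e(U_k)\ge0$. If the $U_k$ do not lie in $\cN$, Lemma \ref{lem:leave} improves this to $\liminf e(U_k)\ge\hbar$.

\emph{Step 2: ends away from $z=0$.}
Suppose that $U=U_k$ is smooth, and that its ends converge in $H^{3/4}$ to paths of $\Gamma$ with parameters $r_1,r_2\ne1$. We claim that for large $k$, either $U$ lies in $\cN$ or $e(U)\ge\delta$.

Put $\epsilon_j=0$ if $r_j<1$, and $\epsilon_j=1$ if $r_j>1$. For paths in the open orbit define $B'$ like $B$, using the primitive $\ip{p-u,d\theta}$. The difference $B-B'$ is locally constant. Applying \eqref{eq:area} to a standard strip shows that it increases by $h$ as $r$ crosses $1$. So \eqref{eq:area} gives
$$e(U)=\sum_q\psi(v_q)-h(\epsilon_2-\epsilon_1).$$
If some $v_q\ne b_1$ has $\ip{m,v_q}\ne0$, then $e(U)\ge\delta$ by \eqref{eq:gap}.

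Otherwise the meromorphic function $z\circ U$ has no poles, and its zeros are the simple zeros at the points with $v_q=b_1$. Its boundary curve then has winding numbers $a_j\ge0$ around $G_j$. Slide the two ends along $\Gamma$ to corners of $\Lambda$, without crossing $z=0$. The boundary curve becomes the cycle
$$(\epsilon_2-\epsilon_1)\,\partial\Lambda+a_0\,\partial D_0+a_1\,\partial D_1$$
in $C_0\cup C_1$. So there are $\epsilon_2-\epsilon_1+a_0+a_1$ zeros, and
$$e(U)=h(a_0+a_1)+\sum_{\ip{m,v_q}=0}\psi(v_q).$$
This is at least $\delta$ unless $a_0=a_1=0$ and $U$ lies in $Y$. In that case $z\circ U$ takes values in $\Lambda'$, and the maximum principle for $\log|y_a|$ shows that $U$ lies in $\cN$.

\emph{Step 3: conclusion.}
Suppose the proposition fails. Then there are strips $U_k$, not in $\cN$, with ends in $\cK_{1/k}$ and $e(U_k)\le1/k$. Their areas are bounded. By Step 1 their lengths tend to infinity.

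Let the left ends lie at $s=0$ and tend to $\gamma_{r,y}$. On one of the intervals $[1,2]$, $[3,4]$ we have $re^{\alpha s}\ne1$. Cut $U_k$ at a time in that interval where $\|\dot x_s\|^2\le\area(U_k)$. The paths at the cuts are bounded in $H^1$. By Step 1 they converge in $L^2$, hence in $H^{3/4}$, to a path of $\Gamma$ missing $z=0$. Cut near the right end in the same way.

Step 1 applies to the two outer pieces and Step 2 to the middle one. Each piece has $\liminf e\ge0$. One of them does not lie in $\cN$, so $\liminf e(U_k)\ge\min(\hbar,\delta)$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:flex}
If a facet is free at $u$, then $L_u$ is stably displaceable.
\end{thm}
\begin{proof}
Fix $\eta$ as in Proposition \ref{prop:excess}. By Theorem \ref{thm:crit}, it suffices to bound the length $S$ of a trajectory $U$ of area $\le0$. Let $\beta$ be the oscillation of $B$ on $\cK_\eta$, and let $S_0$ be the bound in Lemma \ref{lem:inside}(2).

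The set $I:=\{s\mid x_s\in\cK_\eta\}$ is closed, and $U$ is holomorphic over its complement. A path with small $\|\dot x\|$ is $H^1$-close to a constant path at a point of $L_0\cap L_1$, and these constant paths belong to $\Gamma$. So there is $c_1>0$ with $a(x_s)=\|\dot x_s\|^2\ge c_1$ almost everywhere off $I$. In particular $I$ is not empty.

Call a complementary interval with both ends in $I$ an \emph{excursion} if $U$ does not lie in $\cN$ over it. An excursion has excess at least $c_0$. There are finitely many, say $\nu$, because the excess of an interval with ends in $I$ tends to zero with its length. Removing them from $[\min I,\max I]$ leaves $\nu+1$ intervals over which $U$ lies in $\cN$. Each of these has excess zero, area at least $-\beta$, and length at most $S_0$.

Adding excesses gives $0\ge\area(U)\ge c_0\nu-\beta$, so $\nu$ is bounded. Adding areas gives
$$0\ge\area(U)\ge c_1\big(S-(\nu+1)S_0\big)-(\nu+1)\beta,$$
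so $S$ is bounded.
\end{proof}

\section{An Obstruction from Generating Functions}\label{sec:rigid}

Let $K\subset T^d$ be a subtorus, acting on $\C^d$ by characters $\kappa_1,\dots,\kappa_d\in\widehat K$. Let $O$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$. Let $\val$ be a positive multiple of its valuation. Fix a homomorphism $\phi:\widehat K\to O$ such that all the numbers $l_a:=\val\phi(\kappa_a)$ are finite and positive.

Write $x(z):=(\pi|z_a|^2)_a$, $T(l):=\{x=l\}$ and $|l|:=\sum l_a$. A function is \emph{conical} if it is $K$-invariant and positively homogeneous of degree two. Conical Hamiltonians are smooth away from $0$.

\begin{prop}\label{prop:rigid}
No isotopy generated by conical Hamiltonians moves the cone $\R_{>0}T(l)$ off itself.
\end{prop}

\subsection{An Index}
Let $E$ be the $2$-periodic Eilenberg--MacLane ring spectrum of $O$. For a $K$-space $A$, let $C(A)$ be the spectrum of $E$-valued cochains on $A\times_KEK$. Then $R:=C(\mathrm{pt})$ is an even commutative ring spectrum. We have $\pi_0R=O[[t_1,\dots,t_r]]$, where the $t_j$ are the Euler classes of a basis of $\widehat K$. The elements $t_j-\phi(t_j)$ form a regular sequence. Let $\cO$ be the smash product over $R$ of their cofibers.

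The quotient of an even commutative ring spectrum by a non-zero-divisor has a unital product \cite[Theorem V.4.1]{EKMM}. So $\cO$ has one too, and $\pi_0\cO=O$. We get a $2$-periodic equivariant cohomology theory
$$\hh^*(A):=\pi_{-*}(C(A)\wedge_R\cO),$$
in which the Euler class of $\kappa_a$ acts as $\phi(\kappa_a)$.

For a sum $V$ of characters $\kappa_a$, let $|V|$ be the sum of the corresponding $l_a$. If $A\subset V\setminus0$ is open and invariant, the Euler class of $V$ annihilates $\hh^*(A)$. Let $\ind A$ be the least valuation of an element in the kernel of $O\to\hh^0(A)$. This kernel is the image of $\hh^0(V,A)$. A $K$-map $A\to A'$ gives $\ind A\le\ind A'$, and $\ind(V\setminus0)=|V|$.

\begin{lem}\label{lem:join}
Put $A*A':=(A\times V')\cup(V\times A')$. Then $\ind(A*A')=\ind A+\ind A'$.
\end{lem}
\begin{proof}
Exhaust $A,A'$ by interiors of compact smooth invariant domains. For these sets and their joins, the groups $\hh^j$ have finite length. By the Milnor sequence we may thus assume that $A,A'$ have finite $K$-CW type.

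The map $C(A)\wedge_RC(A')\to C(A\times A')$ is an equivalence when $A'$ is the unit circle of a character, by the Gysin sequence. Orbits are products of such circles, so the same holds for finite complexes. Thus $M\wedge_RM'=C(V\oplus V',A*A')$, where $M=C(V,A)$ and $M'=C(V',A')$.

The homotopy of $M'\wedge_R\cO$ is a sum of finitely many cyclic torsion modules and one free module. The generator of the latter maps to an element $\gamma\in O$ of valuation $\ind A'$. Using the product on $\cO$, these generators give an equivalence
$$\cO\vee\bigvee_j\Sigma^{d_j}(R/\varpi^{e_j})\wedge_R\cO\xrightarrow{\ \simeq\ }M'\wedge_R\cO .$$
Smash it with $M$. All summands but the first have torsion homotopy, which maps to zero in $O$. The image of the first is $\gamma$ times the image of $\hh^0(V,A)$.
\end{proof}

For a continuous conical function $F$ on $V$ put $\ind F:=\ind\{F>0\}$. For a subrepresentation $V_0\subset V$ we have
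\begin{equation}\label{eq:ind}
\ind(F\oplus F')=\ind F+\ind F',\qquad0\le\ind F-\ind F|_{V_0}\le|V_0^\perp| .
\end{equation}
For the equality, $\{F\oplus F'>0\}$ lies in the join of the two positive sets. The join maps back to it by $(v,v')\mapsto(F(v)_+v,F'(v')_+v')$. For the upper bound, $\{F>0\}$ lies in $\{F|_{V_0}>0\}*(V_0^\perp\setminus0)$.

\begin{lem}\label{lem:glue}
Let $Q_t=(1-t)Q_0+tQ_1$ and $P>0$ be invariant Hermitian forms. If $\ind(Q_t+P)\le b$ for all $t\in[0,1]$, then $\ind\max(Q_0,Q_1)\le b$.
\end{lem}
\begin{proof}
Take a fine subdivision $(t_j)$ of $[0,1]$, and put $A_j:=\{Q_{t_j}>0\}$. Then $A_{j-1}\cup A_j\subset\{Q_{t_j}+P>0\}$. So a single $\gamma\in O$ of valuation $\le b$ lifts to every $\hh^0(V,A_{j-1}\cup A_j)$. Its lift to $\hh^0(V,A_j)$ is unique, since $A_j$ retracts to the sphere of a subrepresentation.

As $Q_t(v)$ is affine in $t$, we have $(A_0\cup\dots\cup A_{j-1})\cap A_j\subset A_{j-1}$. By induction and the Mayer--Vietoris sequence, $\gamma$ lifts to $\hh^0(V,\bigcup A_j)$.
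\end{proof}

\begin{lem}\label{lem:deform}
Let $F_s$ be a $C^1$ family of conical functions, with derivatives locally Lipschitz in $v$ uniformly in $s$. If $|\partial_sF_s|\le C|v||\nabla F_s|$, then $\ind F_s$ is constant.
\end{lem}
\begin{proof}
By Euler's identity, $\nabla F_s\ne0$ where $F_s>0$. The vector field $-\partial_sF_s\,\nabla F_s/|\nabla F_s|^2$ has norm at most $C|v|$ and preserves the value $F_s(v)$. Its flow identifies the positive sets equivariantly.
\end{proof}

\subsection{Discrete Actions}
A conical Hamiltonian $f$ with Hessian of norm $<1$ generates a symplectic map $g$, by the rule
$$g\big(w-\tfrac i2\nabla f(w)\big)=w+\tfrac i2\nabla f(w).$$
Call such maps \emph{small}. Short-time flows of conical Hamiltonians are small. If a path $g_s$ of small maps has Hamiltonian $H_s$, the Hamilton--Jacobi equation reads $\partial_sf_s(w)=H_s(w+\frac i2\nabla f_s(w))$.

Let $\bg=(g_1,\dots,g_r)$ be a tuple of small maps, with $r$ odd. With cyclic indices and $w_k:=(v_k+v_{k+1})/2$, define
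$$F_\bg(v_1,\dots,v_r):=\sum_kf_k(w_k)-\frac12\sum_k\omega(v_k,v_{k+1}),\qquad\nu(\bg):=\ind F_\bg-\frac{r-1}2|l| .$$
Put $z_k:=w_k-\frac i2\nabla f_k(w_k)$. Differentiation gives
\begin{equation}\label{eq:orbit}
z_k-g_{k-1}z_{k-1}=-i\nabla_{v_k}F_\bg .
\end{equation}

\begin{lem}\label{lem:nu}
\begin{enumerate}
\item If every $f_k$ equals $\lambda\cdot x$, then $\nu(\bg)=\sum_al_a\lceil\frac r\pi\arctan\pi\lambda_a\rceil$.
\item $|\nu(\bg,\bg',\mathrm{id})-\nu(\bg)-\nu(\bg')|\le2|l|$.
\item Let $\bg_s$ be a smooth family, and let $G_s$ be the Hamiltonian of the path of products $g_s=g_{r,s}\cdots g_{1,s}$. If $|G_s(g_sz)|\le C|z||g_sz-z|$, then $\nu(\bg_s)$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use the Fourier modes $v_k=e^{2\pi ijk/r}$ in each coordinate $a$, with $|j|\le(r-1)/2$. The form is diagonal, with entries of the sign of $\pi\lambda_a-\tan(\pi j/r)$.

(2) The restriction of $F_{(\bg,\bg',\mathrm{id})}$ to $\{v_1=v_{r+1}=v_{r+r'+1}\}$ equals the restriction of $F_\bg\oplus F_{\bg'}$ to $\{v_1=v_1'\}$. Apply \eqref{eq:ind}.

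(3) By \eqref{eq:orbit}, the $z_k$ lie within $O(|\nabla F|)$ of the true orbit of $z_1$, and $g_sz_1-z_1=O(|\nabla F|)$. The Hamilton--Jacobi equation and the composition formula for Hamiltonians give $\partial_sF=G_s(g_sz_1)+O(|v||\nabla F|)$. Apply Lemma \ref{lem:deform}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
\emph{Step 1: a measure.}
The $T^d$-invariant conical Hamiltonians $H$ commute. Write $H=H_1+\dots+H_r$ with $r$ odd and all $H_k$ in a fixed small $C^2$-ball. Let $\nu(H)$ be the value of $\nu$ on the tuple of their time-one maps. By Lemma \ref{lem:nu}(3) it depends only on $H$ and $r$. By (1) and (2), a change of $r$ alters it by at most $2|l|$, and $\nu(H+H')-\nu(H)-\nu(H')$ is uniformly bounded.

So $\mu(H):=\lim\nu(kH)/k$ is additive. It is nonnegative for $H\ge0$, by the Hamilton--Jacobi equation. Hence $\mu$ is integration against a positive measure on the simplex $\{\sum x_a=1\}$. By (1), $\mu(x_a)=l_a$.

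\emph{Step 2: the measure is supported at $l/|l|$.}
Let $\lambda\cdot l=0$. It suffices to prove that $\max(\lambda\cdot x,0)$ has integral zero. Given $\epsilon>0$, choose a smooth function $H(x)$, homogeneous of degree one, with
$$0\le H-\max(\lambda\cdot x,0)\le\epsilon\textstyle\sum_ax_a .$$
Let $g$ be the small map generated by $\tau H$, for small $\tau>0$. It is the time-one map of an invariant Hamiltonian $\tau H+O(\tau^2)$. For $\bg=(g,\dots,g)$ we therefore have $\lim\nu(\bg)/r=\tau\mu(H)+O(\tau^2)$.

Put $\bar x:=\sum_kx(w_k)$, and consider
$$F_s:=(1-s)\tau\sum_kH(x(w_k))+s\tau H(\bar x)-\frac12\sum_k\omega(v_k,v_{k+1}).$$
At a given $v\ne0$, the gradient of $F_s$ is that of $F_{(g',\dots,g')}$. Here $g'$ is generated by $\tau\big((1-s)H(x)+s\nabla H(\bar x)\cdot x\big)$, with $\bar x$ frozen. The map $g'$ is $T^d$-equivariant and preserves each orbit. So \eqref{eq:orbit} shows that the vectors $x(w_k)$ agree up to $O(|v||\nabla F_s|)$. By homogeneity of $H$, Lemma \ref{lem:deform} applies, and $\ind F_\bg=\ind F_1$.

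Next, $F_1\le\max(Q_0,Q_1)$, where $Q_t$ is the discrete action with all $f_k=\tau\sum_a(t\lambda_a+\epsilon)x_a$. The form $P=\tau\epsilon\sum_a\bar x_a$ is positive definite, since $r$ is odd. Lemmas \ref{lem:glue} and \ref{lem:nu}(1) give
$$\nu(\bg)\le\max_t\sum_al_a\Big\lceil\frac r\pi\arctan\pi\tau(t\lambda_a+2\epsilon)\Big\rceil\le r\big(2\tau\epsilon|l|+O(\tau^3)\big)+|l| .$$
Let $r\to\infty$ and then $\tau\to0$. We obtain $\mu(H)\le2\epsilon|l|$, and $\epsilon$ was arbitrary.

\emph{Step 3: conclusion.}
Suppose that the product $g$ of a tuple $\bg$ displaces the cone over $T(l)$. It also displaces a closed conical neighborhood $B$ of that cone in $\C^d\setminus0$. Choose a $T^d$-invariant $H$, supported in $B$ and positive on $T(l)$. Then $\mu(H)>0$ by Step 2.

The flow $\varphi_s$ of $kH$ preserves $B$. So $\varphi_sg$ has no fixed point in $B$, and the path $\varphi_sg$ satisfies the hypothesis of Lemma \ref{lem:nu}(3). Apply this to the tuples $(\bg,\varphi_{s/r'},\dots,\varphi_{s/r'},\mathrm{id})$, with a large odd number $r'$ of middle entries. By Lemma \ref{lem:nu}(2), $\nu(kH)$ is bounded independently of $k$. Hence $\mu(H)=0$, a contradiction.
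\end{proof}

\section{Classification of Stably Displaceable Fibers}\label{sec:class}

\subsection{Main Result}\label{sec:main}
Call an index $i$ \emph{unbalanced} if $b_i\notin\bN_i\otimes\Q$. Theorem \ref{thm:B} follows from Theorem \ref{thm:flex} and the next statement.

\begin{thm}\label{thm:converse}
Suppose that either no index is unbalanced, or $n\le3$ and no facet is free at $u$. Then $L_u$ is not stably displaceable.
\end{thm}

Let $v_1,\dots,v_d$ be the list consisting of each $b_i$ once and each element of $\mathrm{Box}\setminus0$ twice.

\begin{lem}\label{lem:alg}
Assume the hypothesis of Theorem \ref{thm:converse}. Let $l_1,\dots,l_d$ be positive rational numbers ordered in the same way as the $\psi(v_a)$, including ties. Then for some $(O,\val)$ there is a relation $\sum c_av_a=0$ with $c_a\in O$ and $\val c_a=l_a$.
\end{lem}
\begin{proof}
We choose $p$ and a rational value $\val p>0$ below. Take $O$ with a large residue field, containing elements $\tau_a$ of valuation $l_a$. Call $a$ \emph{good} if there is a relation $\sum_b\gamma_b\tau_bv_b=0$ with all $\gamma_b\in O$ and $\gamma_a$ a unit. It suffices to show that every $a$ is good, since a generic combination of these relations then has unit coefficients.

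Box elements are good because they are repeated. If $ob_i\in\bN_i$ for some integer $o$ prime to $p$, then $b_i$ is good: multiply the integer relation by $\tau_i$. If no index is unbalanced, any large $p$ therefore works.

Now let $n\le3$, let no facet be free, and let $i$ be unbalanced. We use the following consequence of the unimodularity of empty lattice triangles:
\begin{itemize}
\item[$(*)$] If the lattice points of a convex set containing $0$ generate a subgroup of rank at most two, that subgroup is saturated.
\end{itemize}
Each $S_j$ is the set of lattice points of a convex set, because $b_j$ is a vertex of $\{\psi\le\psi(b_j)\}$.

Put $h:=\psi(b_i)$. The lattice points of $\{\psi\le h\}$ generate $\bN':=\bN_i\oplus\Z b_i$. If $\bN'$ were saturated, the $i$-th facet would be free. So by $(*)$, $\bN'$ has rank three and index $e>1$. It follows that no index $j$ with $\psi(b_j)>h$ is unbalanced. By symmetry, every unbalanced $j$ has $\psi(b_j)=h$. For each such $j$, $(*)$ gives $\bN_j=\ker m_j$ with $m_j\in\bM$ primitive. We may take $\ip{m_j,b_j}=e$, and $m_j$ identifies $\bN/\bN'$ with $\Z/e$.

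Suppose that $j$ is not unbalanced and $\psi(b_j)\le h$. A rational expression for $b_j$ in terms of $S_j$ cannot involve $b_i$, as we see by applying $m_i$. So $b_j$ lies in the rational span of $S_j\cap\ker m_i$. By $(*)$ it lies in $\bN_j$, and it is good.

Choose a prime $p$ dividing $e$. For $l_a>l_i$, let $o_a$ be the order of $v_a$ in $\bN/\bN'$, and write
$$o_av_a=\sum_{l_b\le l_i}n_{ab}v_b .$$
Some $o_a$ is divisible by $p$, since the list generates $\bN$. Let $\val p$ be the largest value for which $\val o_a\le l_a-l_i$ for all these $a$. Multiplying the relation by $\tau_a/o_a$ shows that all these $a$ are good.

Finally, take $a$ with $\val o_a=l_a-l_i$, so that $p\mid o_a$. For unbalanced $j$ we have $n_{aj}=o_a\ip{m_j,v_a}/e$. This is prime to $o_a$, hence to $p$. The same relation therefore shows that $b_j$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
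Suppose $L_u\times T^k$ is displaceable. Compactify the support of the isotopy in $\X':=\X\times(S^2)^k$, with spheres of large rational area $2A$ and with $T^k$ the product of the equators. For each sphere, append its two normals to the list $(v_a)$, with $\psi=A$. Lemma \ref{lem:alg} extends to the longer list, by giving these two normals equal coefficients of valuation $A$. We keep the notation $d$, $u$, $\Delta$ for the data of $\X'$.

Let $K$ be the kernel of the map $T^d\to T^{n+k}$ given by the list. It is connected, since the list generates the lattice. Consider its moment level
$$Z':=\{z\in\C^d\mid x_a(z)=\psi(v_a)+\ip{p-u,v_a}\text{ for all }a,\text{ for some }p\in\Delta\}.$$
The coordinate belonging to a Box element vanishes only over orbifold points. Over the smooth locus of $\X'$ we can use $K$ to make these coordinates real and positive. So $K$ acts freely there, and the symplectic quotient is that smooth locus.

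The displacing isotopy keeps the fiber in the smooth locus, so we may assume that its Hamiltonian has compact support there. The $v_a$ satisfy a linear relation with positive coefficients, so $Z'$ lies in an ellipsoid. Lift the Hamiltonian to $Z'$, extend it invariantly to the ellipsoid, and then extend it conically. Its flow preserves $Z'$, and it displaces the cone over $T\big((\psi(v_a))_a\big)$.

The flow then displaces the cone over $T(l)$ for all nearby $l$. Choose $l$ as in Lemma \ref{lem:alg}. The relation $\sum c_av_a=0$ says that $\kappa_a\mapsto c_a$ defines a homomorphism $\widehat K\to O$. This contradicts Proposition \ref{prop:rigid}.
\end{proof}

\subsection{The Manifold Case and Examples}\label{sec:manifold}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For a manifold $\mathrm{Box}=\{0\}$. So $\bN_i$ is generated by the $b_j$ with $j\ne i$ and $\ell_j(u)\le\ell_i(u)$.

In (1), the nearest facet has $\bN_i=0$ and a primitive normal, so it is free.

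In (2), let $i$ be unbalanced. Choose a maximal independent set among these $b_j$, add $b_i$, and extend to a basis of $\bN$. The dual basis shows that the $i$-th facet is free. So either Theorem \ref{thm:flex} or Theorem \ref{thm:converse} applies.
\end{proof}

\begin{example}
The weighted projective plane $\C P(1,3,5)$. Its polytope is $\{x\ge0,\ y\ge0,\ 5x+3y\le15\}$. The three normals, together with $(-1,0)$, $(-2,-1)$, $(-3,-2)$ and $(-1,-1)$, give a unimodular subdivision of the fan. At $u=(x,y)$ the values of $\psi$ on these seven vectors are
$$x,\quad y,\quad15-5x-3y,\quad3-x,\quad6-2x-y,\quad10-3x-2y,\quad5-x-y.$$
Let $h$ be the least of the first three. The only parallel vectors are $\pm(1,0)$. If both have $\psi\le h$, then so does $(-2,-1)$. In rank two, $(*)$ shows that unbalanced facets are free. Hence $L_u$ is stably displaceable if and only if at most two of the seven numbers are $\le h$.

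For instance, no probe displaces the fiber over $(5/2,7/10)$. The third facet is free there, with $m=(1,-2)$.
\end{example}

\begin{example}
The projectivization of $\mathcal O\oplus\mathcal O(2)$ over $\C P^2$. The normals satisfy $b_1+b_2+b_3=2b_4$ and $b_5=-b_4$, and $b_1,b_2,b_4$ is a basis. By Theorem \ref{thm:B}, $L_u$ fails to be stably displaceable exactly when, at $u$,
$$\ell_1=\ell_2=\ell_3,\quad\text{and either}\quad\ell_4=\ell_5\quad\text{or}\quad\min(\ell_4,\ell_5)\ge\ell_1 .$$
When the last inequality is strict, the indices $1,2,3$ are unbalanced, but their normals span a sublattice of index two. So the condition $\ip{m,b_i}=1$ in Theorem \ref{thm:A} cannot be weakened to $\ip{m,b_i}\ne0$.
\end{example}

\end{document}
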